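# Eta Invariants of Algebraic Elliptic Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, modulo integers, the numbers that occur as $\eta$-invariants of self-adjoint elliptic operators with algebraic coefficients on closed manifolds, in all orders and dimensions. They are the periods $\pi^{-k}\int\omega$ of algebraic forms over closed manifolds of dimension $2k-1$. Every real Kontsevich–Zagier period is, modulo integers, the $\eta$-invariant of a magnetic Dirac operator on a round sphere.

**AMS classification:** Primary 58J28; Secondary 11J81, 14P20, 19K56, 58J42.

## Introduction

Let $A$ be a self-adjoint elliptic operator of order $m>0$ on a closed manifold of dimension $n$. The series $\eta(s,A)=\sum_{\lambda\ne0}\operatorname{sign}\lambda\,|\lambda|^{-s}$ over its eigenvalues continues meromorphically and is regular at the origin [2, 9]. We write

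$$\eta(A)=\frac{\eta(0,A)+\dim\ker A}{2}.$$

This number is the nonlocal term in the index formulas for spectral boundary value problems [1] and for operators in subspaces [14]. We ask which values it can take.

For differential operators with $m+n$ odd, the question goes back to Gilkey [10]. The fractional part of $\eta(A)$ is then a homotopy invariant. Savin and Sternin [14, 15] identified $\eta(A)$ with a dimension of the nonnegative spectral subspace, which is a dyadic rational. Topological formulas and examples with nonzero fractional part were obtained in [16, 17].

If $m+n$ is even, the fractional part moves under deformations and takes all real values. The question then concerns operators specified by a finite amount of data. We take the manifold and the coefficients to be real algebraic. Even for such operators the individual eigenvalues are in general inaccessible. Nevertheless, we prove that $\eta(A)$ always has the form

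$$\frac1{\pi^k}\int_N\omega,\qquad \dim N=2k-1, \tag{1}$$

where $N$ is a closed oriented manifold and $N$ and $\omega$ are algebraic. Thus $\eta(A)$ is a period in the sense of Kontsevich and Zagier [12], divided by a power of $\pi$. Conversely, every number (1) occurs modulo integers. For algebraic differential operators, the fractional parts are therefore as follows.

| | $m$ odd | $m$ even |
|---|---|---|
| $n$ odd | exactly the numbers (1) | dyadic rationals [10, 14] |
| $n$ even | dyadic rationals [15] | exactly the numbers (1) |

For twisted Dirac operators, the period property is implicit in the Atiyah–Patodi–Singer theorem [1]. Heat coefficients, which are local, were studied as periods by Fathizadeh and Marcolli [7]. Xie and Yu [21] asked about the values of delocalized $\eta$-invariants and proved an algebraicity result for them. We know of no earlier description of the values for general elliptic operators.

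The proof follows the scheme of [2, 14]: an invariant with values in a rational vector space is checked on rational generators of a $K$-group. The constraint here is that every construction must be algebraic and global. Smooth cutoff functions are not algebraic, and piecewise algebraic ones produce integrals over manifolds with corners instead of (1).

Section 1 introduces the operators and the numbers in question. Section 2 shows that, modulo the numbers (1), the $\eta$-invariant depends only on a class in $K(S^*M)$. Section 3 treats odd-dimensional manifolds by a cobordism argument. In Section 4 we pass from $M$ to $M\times S^1$ by a product construction that preserves the entire $\eta$-function up to sign. Such products go back to [3] (see also [2, 9]). Ours is modified so that the result is a classical pseudodifferential operator with algebraic symbol. The converse is proved in Section 5.

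The last section contains examples. One of them indicates that the answer is different on manifolds with boundary, a case that we do not settle.

## 1. Algebraic operators and periods

Semialgebraic sets are always defined over the real algebraic numbers. A *Nash manifold* is a smooth semialgebraic submanifold of a Euclidean space. A *Nash map* is a smooth map with semialgebraic graph. Nash forms and tensors are defined in the same way. A *Nash bundle* is the range of a Nash family of orthogonal projections in $\mathbf C^r$.

We use two approximation theorems [5, Chapters 8 and 14]. Their proofs rest on polynomial approximation and transversality, so rational coefficients suffice.

* Every closed smooth manifold is diffeomorphic to a Nash manifold.
* A smooth map from a closed Nash manifold to a Nash manifold can be $C^1$-approximated by Nash maps.

In particular, smooth bundles on a closed Nash manifold are isomorphic to Nash bundles, and a diffeomorphism of closed Nash manifolds is close to a Nash diffeomorphism.

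Manifolds and bundles carry the metrics and connections induced by their embeddings. Self-adjointness with respect to any other Nash density and Hermitian metric reduces to this case by conjugation with a Nash endomorphism.

**Definition 1.** Let $\mathcal E\subset\mathbf R$ be the set of numbers (1), where $k\ge1$, $N$ is a closed oriented Nash manifold of dimension $2k-1$, and $\omega$ is a real Nash form of top degree.

**Lemma 1.** *The set $\mathcal E$ is a vector space over $\mathbf Q$ and contains $\mathbf Q$. Let $X$ be an oriented Nash manifold of dimension $2k$. Let $g$ be a Nash function on $X$ with regular value $0$, such that $W=\{g\ge0\}$ is compact. Then, for every real Nash $2k$-form $\Omega$ on $X$,*

$$\pi^{-k}\int_W\Omega\in\mathcal E .$$

*Proof.* Multiplying $N$ by $S^2$ and $\omega$ by a quarter of the area form raises $k$ by one and does not change (1). Hence any two elements can be written with the same $k$ and added by disjoint union. The circle with the form $d\theta/2$ gives the number $1$.

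For the last assertion we use the construction familiar from symplectic cutting [13]. Put $z=u+iv$ and

$$N=\{(x,z)\in X\times\mathbf C:\ |z|^2=g(x)\}.$$

This is a closed oriented Nash manifold of dimension $2k+1$, because $F=|z|^2-g$ has regular value $0$. Let $\omega$ be the restriction to $N$ of the contraction of $\Omega\wedge du\wedge dv$ with $\nabla F/|\nabla F|^2$. It is a Nash form. Where $z\neq0$, it equals $\pm\frac12\Omega\wedge d\arg z$. Therefore $\int_N\omega=\pm\pi\int_W\Omega$. $\square$

Now let $M$ be a closed Nash manifold of dimension $n$.

**Definition 2.** A classical pseudodifferential operator of integer order in a Nash bundle on $M$ is *algebraic* if, in Nash charts and trivializations, every homogeneous term of its complete symbol is a Nash function of $(x,\xi)$, $\xi\ne0$. A smooth family $A_t$ is algebraic if these terms are Nash functions of $(t,x,\xi)$.

A differential operator is algebraic exactly when its coefficients are Nash functions. No condition is imposed on smoothing operators.

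**Lemma 2.** (a) *Sums, products, adjoints and parametrices of algebraic operators are algebraic. If $Q$ is algebraic, elliptic and positive, and $l$ divides its order, then $Q^{1/l}$ is algebraic. The same assertions hold for the symbols of families.*

(b) *The principal symbols of first-order self-adjoint algebraic operators in the trivial bundle $\mathbf C^r$ are dense among the continuous Hermitian matrix functions on $S^*M$.*

*Proof.* (a) Each term in the symbol of a product, adjoint or parametrix is obtained from finitely many derivatives of the given terms by algebraic operations. The root is classical by Seeley's theorem [18]. Its principal symbol $b$ is the positive $l$th root of a positive Nash matrix, and so is Nash. Each further term $X$ is found from an equation

$$\sum_{j=0}^{l-1}b^jXb^{\,l-1-j}=Y,$$

where $Y$ is Nash by induction. Since $b>0$, this linear equation has a unique solution, which is Nash.

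(b) Put $\Lambda=(\Delta+1)^{1/2}$. Let $x_j$ be the ambient coordinates and $v_j$ the tangential parts of the ambient coordinate vector fields. The principal symbols of the algebraic operators $x_j$ and $-iv_j\Lambda^{-1}$ are real and separate the points of $S^*M$. Form matrix polynomials in these operators with coefficients in $\mathbf Q(i)$, multiply by $\Lambda$, and take self-adjoint parts. The Stone–Weierstrass theorem gives the assertion. $\square$

Recall the noncommutative residue [20]:

$$\operatorname{res}C=(2\pi)^{-n}\int_M\Big(\int_{|\xi|=1}\operatorname{tr}c_{-n}(x,\xi)\,dS(\xi)\Big)\,|dx| .$$

Here $c_{-n}$ is the term of degree $-n$ in the symbol of $C$. The density on $M$ in this formula is independent of the chart.

**Lemma 3.** *If $C_t$ is an algebraic family defined near $[0,1]$, then*

$$\operatorname{Re}\int_0^1\operatorname{res}C_t\,dt\in\mathcal E .$$

*Proof.* Extending the operators by zero, we may assume that the bundle is trivial. For $x\in M$, the orthogonal projection of $y-x$ onto $T_xM$ is a chart near $x$. Let $c(t,x,\xi)$ be the trace of the term of degree $-n$, computed in this chart at its center.

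The transition map from a fixed Nash chart depends on $x$ in a Nash way. The transformation law for symbols therefore shows that $c$ is a globally defined Nash function of $t$ and $(x,\xi)\in S^*M$. By the invariance of the residue density,

$$\operatorname{res}C_t=(2\pi)^{-n}\int_{S^*M}c\,d\mu ,$$

where $d\mu$ is the Liouville measure. This measure is given by a Nash volume form. It remains to apply Lemma 1 to the $2n$-dimensional manifold $[0,1]\times S^*M$, with $g=t(1-t)$. $\square$

## 2. The $\eta$-invariant modulo periods

We use two known facts. First, a smooth family of self-adjoint elliptic operators of order $m>0$ satisfies the variation formula [2, 11, 20]

$$\eta(A_1)-\eta(A_0)\equiv-\frac1{2m}\int_0^1\operatorname{res}\big(\dot A_t\,|A_t|^{-1}\big)\,dt\pmod{\mathbf Z}, \tag{2}$$

where $|A_t|^{-1}$ denotes a parametrix.

Second, for a Nash bundle $F$ put $\Lambda_F=(\nabla^*\nabla+1)^{1/2}$. Then $2\eta(\Lambda_F)$ is the constant term of the heat trace of $\nabla^*\nabla+1$. It vanishes for odd $n$. For even $n$ it equals $(4\pi)^{-n/2}\int_Mf\,d\mathrm{vol}$, where $f$ is a universal polynomial with rational coefficients in the curvatures and their covariant derivatives [11]. Applying Lemma 1 with $g=1$ on the orientation cover, we obtain

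$$\eta(\Lambda_F)\in\mathcal E. \tag{3}$$

For a self-adjoint elliptic operator $A$, let $L_A$ be the bundle on $S^*M$ formed by the positive spectral subspaces of its principal symbol.

**Proposition 1.** *There is a homomorphism*

$$h_M:K(S^*M)\longrightarrow\mathbf R/\mathcal E$$

*such that $h_M[L_A]=\eta(A)\bmod\mathcal E$ for every algebraic self-adjoint elliptic operator $A$ of positive order. It vanishes on bundles pulled back from $M$.*

*Proof.* Let $A$ have order $m$, and let $\Pi$ be the projection onto its kernel. The algebraic operator $A(A^2+\Pi)^{(1-m)/2m}$ has order one. It has the same bundle $L_A$ and the same $\eta$-invariant as $A$. By (3), adding a direct summand $-\Lambda_F$ changes neither $L_A$ nor $\eta(A)\bmod\mathcal E$. It therefore suffices to consider first-order operators in trivial bundles.

Every bundle on $S^*M$ is isomorphic to $L_A$ for such an operator. Indeed, write the bundle as the range of an orthogonal projection $q$ and approximate $2q-1$ by Lemma 2(b).

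Suppose that $L_A\simeq L_{A'}$. After adding copies of $-\Lambda$, these become homotopic subbundles of one trivial bundle. The principal symbols of $A$ and $A'$ are then homotopic through invertible Hermitian symbols. Subdivide the homotopy finely and apply Lemma 2(b) at the division points. We obtain self-adjoint algebraic operators

$$A=A_0,\ A_1,\ \dots,\ A_l=A'$$

such that each segment $(1-t)A_j+tA_{j+1}$ is elliptic. By (2) and Lemmas 2 and 3, we have $\eta(A_{j+1})-\eta(A_j)\in\mathcal E$.

Thus $\eta(A)\bmod\mathcal E$ depends only on the isomorphism class of $L_A$. It is additive under direct sums, and so extends to $K(S^*M)$. The last assertion is (3). $\square$

The group $\mathbf R/\mathcal E$ is a vector space over $\mathbf Q$. Hence $h_M$ is zero as soon as it vanishes on a set that spans $K(S^*M)\otimes\mathbf Q$.

## 3. Odd-dimensional manifolds. A cobordism argument

Let $M$ be oriented, of dimension $2k-1$. Let $B_E$ be the tangential operator of the signature complex twisted by a Hermitian bundle $E$ with connection. It is a self-adjoint operator of Dirac type on $E$-valued forms, and it is algebraic if all the data are Nash.

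Suppose that $M=\partial W$ and that the data extend to $W$, with product structure near the boundary. The Atiyah–Patodi–Singer theorem [1] gives

$$\eta(B_E)\equiv\int_W2^k\operatorname{ch}(E)\,\mathcal L(W)\pmod{\mathbf Z},\qquad \mathcal L=\prod_j\frac{x_j/2}{\tanh(x_j/2)}. \tag{4}$$

The part of degree $2k$ of the integrand is $\pi^{-k}$ times a polynomial in the curvature forms with coefficients in $\mathbf Q(i)$.

**Proposition 2.** *If $\dim M$ is odd, then $h_M=0$.*

*Proof.* We may assume that $M$ is connected. First let it be oriented, of dimension $2k-1$.

The bundle $L_{B_E}$ is the tensor product of $L_{B_{\mathbf C}}$ and the pullback of $E$. On each fiber $S^{2k-2}$ of $S^*M$, the Chern character of $L_{B_{\mathbf C}}$ has nonzero integral. By the Leray–Hirsch theorem, the classes $[L_{B_E}]$ and the pullbacks from $M$ span $K(S^*M)\otimes\mathbf Q$ (cf. [2]). It suffices to show that $h_M[L_{B_E}]=0$.

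The oriented bordism groups of $BU(r)$ are torsion in odd degrees. Hence, for some $l>0$, the union of $l$ copies of $(M,E)$ bounds a manifold $W$ with a bundle. Give the double $X$ of $W$ a Nash structure, and replace the doubled bundle by an isomorphic Nash bundle. Approximate a defining function of $W$ by a Nash function $g$. After a small isotopy, $W=\{g\ge0\}$, and $\partial W$ is Nash diffeomorphic to $l$ copies of $M$.

Let $B'$ be the twisted operator on $\partial W$ defined by the induced metric and connection. Let $\Omega$ be the integrand of (4) formed with the Nash metric and connection of $X$. These data need not be products near the boundary. Choose smooth product data that induce the same metric and connection on $\partial W$ and have the same unit normal. Formula (4) and the Chern–Weil transgression formula give

$$\eta(B')\equiv\int_W\Omega+\int_{\partial W}T\pmod{\mathbf Z}.$$

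Here $T$ is the transgression form between two connections on $TX|_{\partial W}=T\partial W\oplus\mathbf R$. One is the restriction of the Levi-Civita connection of $X$. The other is the sum of the Levi-Civita connection of $\partial W$ and the trivial connection.

Both connections are Nash, so $\pi^kT$ is a Nash form, and the second integral belongs to $\mathcal E$ by definition. The first belongs to $\mathcal E$ by Lemma 1. Thus $\eta(B')\in\mathcal E$.

On each copy of $M$, the operator $B'$ is algebraic. Its positive bundle is isomorphic to $L_{B_E}$, since the isomorphism class does not depend on the metric or the connection. Consequently $l\,h_M[L_{B_E}]=0$. This settles the oriented case.

Now let $M$ be nonorientable, with orientation cover $\widetilde M$ and complexified orientation bundle $\mathfrak o$. Let $A$ be an algebraic self-adjoint elliptic operator on $M$. By (2), a smoothing perturbation changes $\eta(A)$ by an integer. We may therefore assume that the Schwartz kernel is supported so close to the diagonal that $A$ lifts to a self-adjoint algebraic operator $\widetilde A$ on $\widetilde M$.

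The deck involution splits $\widetilde A$ into $A$ and an algebraic operator $A'$ on $M$ with $L_{A'}=L_A\otimes\mathfrak o$. The element $[\mathfrak o]-1\in K(M)$ has zero Chern character and hence is torsion. By the oriented case,

$$0=\eta(\widetilde A)\bmod\mathcal E=h_M[L_A]+h_M[L_{A'}]=2h_M[L_A].$$

The proposition is proved. $\square$

## 4. From even to odd dimension

Let $A$ be a self-adjoint elliptic algebraic *differential* operator of order $m$ on $M$. On $M\times S^1$ put $D=-i\partial/\partial\theta$ and define

$$R=(A^2+D^{2m}+1)^{1/2m},\qquad C=e^{i\theta}R^{m-1}(R+D)+R^{m-1}(R-D),$$

$$\widehat A=\begin{pmatrix}A&C^*\\ C&-A\end{pmatrix}.$$

The operator $A^2+D^{2m}+1$ is an elliptic differential operator on $M\times S^1$. By Lemma 2, the operator $\widehat A$ is classical and algebraic of order $m$. This is the reason for building $R$ from $A$: a product with a fixed pseudodifferential operator on the circle would have a singular symbol.

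**Proposition 3.** *The operator $\widehat A$ is self-adjoint and elliptic, and $\eta(s,\widehat A)=-\eta(s,A)$.*

*Proof.* The operator $A$ commutes with $R$, $D$ and $e^{i\theta}$. Hence

$$\widehat A^{\,2}=(A^2+C^*C)\oplus(A^2+CC^*).$$

Write covectors as $(\xi,\tau)$. If $\xi\ne0$, the principal symbol of $A^2$ is positive definite. If $\xi=0$, the principal symbol of $C$ is

$$2|\tau|^me^{i\theta}\quad(\tau>0),\qquad 2|\tau|^m\quad(\tau<0). \tag{5}$$

Therefore $\widehat A$ is elliptic.

Let $V_\lambda$ be an eigenspace of $A$ on $M$. On $V_\lambda\otimes L^2(S^1)$, the operator $C$ acts as $1\otimes C_\lambda$, where $C_\lambda$ is obtained by replacing $A$ with $\lambda$. This is an elliptic operator on the circle with principal symbol (5). Its index is $-1$ for every $\lambda$.

Consider the operator

$$\begin{pmatrix}\lambda&C_\lambda^*\\ C_\lambda&-\lambda\end{pmatrix}.$$

Each positive eigenvalue $\mu$ of $C_\lambda^*C_\lambda$ gives it a pair of eigenvalues $\pm\sqrt{\lambda^2+\mu}$. Its remaining eigenvalues are $\lambda$ on $\ker C_\lambda$ and $-\lambda$ on $\ker C_\lambda^*$.

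For large $\operatorname{Re}s$, the series for $\eta(s,\widehat A)$ converges absolutely, and the pairs cancel. What remains is

$$\sum_{\lambda\neq0}\dim V_\lambda\cdot\operatorname{ind}C_\lambda\cdot\operatorname{sign}\lambda\,|\lambda|^{-s}=-\eta(s,A).\qquad\square$$

We can now prove the first half of the main result.

**Theorem 1.** *Let $A$ be an algebraic self-adjoint elliptic operator of positive order on a closed Nash manifold. Then $\eta(A)\in\mathcal E$.*

*Proof.* For odd $n$, this is Propositions 1 and 2. Let $n$ be even. If $A$ is differential, Proposition 3 gives $\eta(A)+\eta(\widehat A)\in\frac12\mathbf Z$. Since $M\times S^1$ has odd dimension, it follows that $\eta(A)\in\mathcal E$.

It remains to show that the classes $[L_A]$ of such differential operators span $K(S^*M)\otimes\mathbf Q$. Let $P^*M$ be the quotient of $S^*M$ by the antipodal map. Since $n$ is even, the map $S^{n-1}\to\mathbf RP^{n-1}$ is a rational cohomology isomorphism. The same is then true of $S^*M\to P^*M$. Hence $K(S^*M)\otimes\mathbf Q$ is spanned by the ranges of orthogonal projections $q(x,\xi)$ that are even in $\xi$.

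Approximate $2q-1$ on $S^*M$ by a Hermitian matrix polynomial in $(x,\xi)$ with coefficients in $\mathbf Q(i)$. Take its even part in $\xi$, and make it homogeneous of positive degree by inserting powers of $|\xi|^2$. The result is the principal symbol of a self-adjoint elliptic algebraic differential operator $A$, with $L_A\simeq\operatorname{Im}q$. Thus $h_M=0$. $\square$

**Remark 1.** Every element of $\mathcal E$ used in the proof has a representation (1) with $k\le n+2$. For fixed $k$, the numbers (1) already form a vector space over $\mathbf Q$. Hence $\pi^{n+2}\eta(A)$ is a Kontsevich–Zagier period, whatever the order of $A$ and the rank of the bundle.

**Corollary 1.** *Let $P$ be an algebraic orthogonal projection of order zero in a Nash bundle $E$, and let $\Delta=\Lambda_E^2$. Then*

$$d(P)=\eta\big(P\Delta P-(1-P)\Delta(1-P)\big)\in\mathcal E .$$

If $n$ is odd and $P$ satisfies Gilkey's parity conditions, then $d(P)$ is the dimension of the subspace $\operatorname{Im}P$ introduced in [14].

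## 5. Realization of periods

**Theorem 2.** *Every element of $\mathcal E$ is congruent modulo $\mathbf Z$ to the $\eta$-invariant of a self-adjoint elliptic algebraic differential operator. This operator can be chosen in either of the following classes:*

(a) *operators of Dirac type on odd-dimensional manifolds;*

(b) *operators of even order on even-dimensional manifolds.*

*Proof.* Fix $N$ and $\omega$ as in (1). Note that $\eta(-A)\equiv-\eta(A)$ modulo $\mathbf Z$.

(a) For a real Nash $1$-form $a$ on $N$, let $B_a$ be the operator of Section 3 twisted by the trivial line bundle with connection $d+ia$. The $\eta$-invariants of finite direct sums of the operators $\pm B_a$ form a subgroup $G\subset\mathbf R/\mathbf Z$. Put

$$T(a_1,\dots,a_k)=\int_Na_1\wedge da_2\wedge\dots\wedge da_k .$$

By Stokes' theorem, this multilinear form is symmetric.

Apply (4) to the cylinder $N\times[0,1]$. It shows that $\eta(B_{ta})$ is congruent modulo $\mathbf Z$ to a polynomial in $t$ of degree at most $k$. The coefficient of $t^k$ is $\pm\pi^{-k}T(a,\dots,a)/k!$. Taking the $k$th difference, we obtain

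$$\sum_{j=0}^k(-1)^{k-j}\binom kj\eta(B_{ja})\equiv\pm\pi^{-k}\,T(a,\dots,a)\pmod{\mathbf Z}.$$

By polarization, $G$ contains $k!\,\pi^{-k}T(a_1,\dots,a_k)$ for all Nash forms $a_j$. Replacing $a_1$ by $a_1/k!$ removes the factorial.

In the ambient coordinates, $\omega$ is a finite sum of forms $f\,dx_{i_1}\wedge\dots\wedge dx_{i_{2k-1}}$ with $f$ Nash. Each of these is the integrand of $T$ for

$$a_1=f\,dx_{i_1},\qquad a_j=x_{i_{2j-2}}\,dx_{i_{2j-1}}\quad(j\ge2).$$

Hence $\pi^{-k}\int_N\omega\in G$.

(b) Let $M=N\times S^1$ and $n=2k$. Then $S^*M=S^1\times S$, where $S$ is the sphere bundle of $T^*N\oplus\mathbf R$.

This sphere bundle is oriented and has a section. So some class in $H^{2k-1}(S;\mathbf Q)$ is nonzero on every fiber. As in the proof of Theorem 1, this class comes from the quotient of $S$ by the antipodal map. By Serre's theorem [19], a nonzero multiple of any rational cohomology class of odd degree on a finite complex is pulled back from a sphere. We obtain an even map $S\to S^{2k-1}$ of nonzero degree on every fiber.

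Take its product with the identity of $S^1$, and compose with a map $S^1\times S^{2k-1}\to S^{2k}$ of degree one. Polynomial approximation now gives a map

$$u(x,\theta,\xi)\in\mathbf R^{2k+1}$$

with the following properties:

* it is a homogeneous polynomial in $\xi$ of even degree $\delta>0$, with Nash coefficients;
* it does not vanish for $\xi\ne0$;
* for each $x\in N$, the map $u/|u|$ has degree $\kappa(x)\ne0$ on $S^1\times S_x$.

Let $\gamma_0,\dots,\gamma_{2k}$ be the standard anticommuting Hermitian matrices of size $2^k$ with $\gamma_j^2=1$. Choose a self-adjoint algebraic differential operator $A$ with principal symbol

$$|u|^{2k}\sum_ju_j\gamma_j .$$

It is elliptic of even order $m=(2k+1)\delta$, and the principal symbol of $|A|$ is $|u|^{2k+1}$.

In oriented orthonormal coordinates on the cotangent space, put

$$J=\det\big(\partial_\theta u,\ \partial_{\xi_1}u,\ \dots,\ \partial_{\xi_n}u\big).$$

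This is a homogeneous polynomial in $\xi$ of even degree $m-n$. On the unit sphere, the radial derivative of $u$ is $\delta u$. Therefore $J|u|^{-2k-1}\,d\theta\,dS(\xi)$ is $\pm\delta$ times the pullback of the volume form of $S^{2k}$, and

$$\int_{S^1\times S_x}J\,|u|^{-2k-1}\,d\theta\,dS(\xi)=\pm\delta\,\kappa(x)\operatorname{vol}(S^{2k}). \tag{6}$$

The right-hand side is $\pi^k$ times a nonzero rational number that is locally constant in $x$.

Let $f$ be a real Nash function on $N$, and let $V$ be a self-adjoint algebraic differential operator with scalar principal symbol $fJ$. The operator $V|A+tV|^{-1}$ has order $-n$, so only its principal symbol contributes to the residue. Formulas (2) and (6) give

$$\eta\big((A+V)\oplus(-A)\big)\equiv\pi^{-k}\int_Nc\,f\,d\mathrm{vol}\pmod{\mathbf Z},$$

where $c$ is a locally constant, nowhere vanishing function with rational values. It remains to choose $f$ so that $cf\,d\mathrm{vol}=\omega$. $\square$

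Theorems 1 and 2 prove the diagonal entries of the table in the Introduction. They also show that higher orders and pseudodifferential symbols produce no new numbers.

**Corollary 2.** *The $\eta$-invariant of any algebraic self-adjoint elliptic operator of positive order on a closed Nash manifold is congruent modulo $\mathbf Z$ to that of an algebraic operator of Dirac type.*

For the periods of Kontsevich and Zagier, with no division by $\pi$, one can use a much more special operator. On the round sphere $S^{2k-1}\subset\mathbf C^k$, let $\alpha=\sum_j(x_j\,dy_j-y_j\,dx_j)$ be the standard contact form. Let $\mathcal D_a$ be the spin Dirac operator with magnetic potential $a$.

**Theorem 3.** *Let $f$ be a real Nash function near the cube $[0,1]^d$, $d\ge1$. Then there is a Nash function $\varphi$ on $S^{2d+1}$ such that*

$$\eta(\mathcal D_{\varphi\alpha})\equiv\int_{[0,1]^d}f(t)\,dt\pmod{\mathbf Z}.$$

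*Consequently, every real Kontsevich–Zagier period lies in $\mathcal E$ and is congruent modulo $\mathbf Z$ to the $\eta$-invariant of a magnetic Dirac operator on a round sphere.*

*Proof.* Put $k=d+1$. The operator $\mathcal D_0$ is invertible and has symmetric spectrum. The Pontryagin forms of the round metric vanish. The Atiyah–Patodi–Singer theorem on the cylinder therefore gives

$$\eta(\mathcal D_a)\equiv\frac{\varepsilon}{k!\,(2\pi)^k}\int a\wedge(da)^{k-1}\pmod{\mathbf Z},$$

where the sign $\varepsilon=\pm1$ is independent of $a$. For $a=\varphi\alpha$, the integrand is $\varphi^k\,\alpha\wedge(d\alpha)^{k-1}$.

The form $\alpha\wedge(d\alpha)^{k-1}$ is a constant multiple of the volume form and has integral $(2\pi)^k$. The map $z\mapsto s=(|z_1|^2,\dots,|z_d|^2)$ carries the normalized volume to the uniform probability measure $d!\,ds$ on the simplex

$$\Sigma=\Big\{s_j\ge0,\ \sum s_j\le1\Big\}.$$

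Thus, if $\varphi$ depends only on $s$, then

$$\eta(\mathcal D_{\varphi\alpha})\equiv\frac\varepsilon k\int_\Sigma\varphi^k\,ds\pmod{\mathbf Z}.$$

The cube is the union of $d!$ simplices with disjoint interiors, each the image of $\Sigma$ under a unimodular linear map. Let $F$ be the sum of the corresponding pullbacks of $f$. It is Nash near $\Sigma$, and $\int_\Sigma F=\int_{[0,1]^d}f$. For a large integer $l$, the function

$$\varphi=\big(k!\,l+\varepsilon kF(s)\big)^{1/k}$$

is Nash on the sphere. It gives $\eta(\mathcal D_{\varphi\alpha})\equiv\varepsilon l+\int_\Sigma F$, as required.

By a theorem of Ayoub [4] (see also [8, §3.1]), every period is the integral over a unit cube of a function that is algebraic over $\mathbf Q(t_1,\dots,t_d)$ and holomorphic near the closed unit polydisc. The real part of such a function is Nash near the cube. This proves the last assertion. $\square$

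## 6. Examples

**1.** On the unit circle, the operator $A=-i\,d/d\theta+a(\theta)$ has

$$\eta(A)\equiv\frac12-\frac1{2\pi}\oint a\,d\theta\pmod{\mathbf Z}.$$

For $a=\sqrt{2+\cos\theta}$, we obtain a complete elliptic integral divided by $\pi$. This is the case $k=1$ of (1).

**2.** Expansion in a geometric series gives

$$\int_{[0,1]^d}\frac{dt}{1+t_1\cdots t_d}=\begin{cases}\log2,&d=1,\\ (1-2^{1-d})\,\zeta(d),&d\ge2.\end{cases}$$

By Theorem 3, the numbers $\log 2$ and $\zeta(d)$ are, modulo integers, the $\eta$-invariants of explicit magnetic Dirac operators on $S^3$ and $S^{2d+1}$, respectively. A criterion for the rationality of $\eta$-invariants of algebraic operators would therefore decide, for example, whether $\zeta(5)$ is rational.

**3.** On the interval $[0,1]$, consider the self-adjoint boundary value problem

$$A=\begin{pmatrix}1&-d/dt\\ d/dt&1\end{pmatrix},\qquad u_1(0)=u_1(1)=0 .$$

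Its eigenvalues $1+\pi j$, $j\in\mathbf Z$, are simple. Hence $\eta(A)=\frac12-\frac1\pi$.

On the other hand, every number (1) is, up to an algebraic factor, a period of $H^{2k-1}(U)(k)$ for a smooth algebraic variety $U$. The weights of this mixed Hodge structure are at least $-1$ by [6], whereas $1/\pi$ has weight $-2$. Grothendieck's period conjecture (see [4]) thus predicts that $1/\pi\notin\mathcal E$. If so, Theorem 1 shows that the value $\frac12-\frac1\pi$ is attained by no algebraic operator on a closed manifold.

This last conclusion is conditional. The determination of the $\eta$-invariants of general algebraic boundary value problems remains an open problem.
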